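\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbf R}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\D{\mathscr D}
\def\e{\varepsilon}
\def\la{\lambda}
\def\dimp{\dim_{\rm P}}
\def\Dim{\operatorname{Dim}}
\def\qP{\dim^{\rm q}_{\rm P}}
\def\qB{\overline{\dim}{}^{\,\rm q}_{\rm B}}
\def\T{\mathrm T}
\def\BT{\mbox{\rm B-T}}
\def\PT{\mbox{\rm P-T}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Dimension profiles and KPZ]{Packing-Dimension Profiles\\ and the KPZ Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KPZ relation gives the Hausdorff dimension of a nonrandom set in the random geometry of a log-correlated field. Falconer and Troscheit (2023) discovered that the same relation is false for box dimension, and found the true value for certain sequences.

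We compute the almost sure packing dimension of every analytic subset of the unit cube, and the upper box dimension of every subset. We do this for subcritical Gaussian multiplicative chaos in all dimensions, for the Liouville quantum gravity metric, and for multiplicative cascades on the line. The answer is an integral, over the real parameter $s$, of the logarithms of the potentials that define the packing dimension profiles of Falconer and Howroyd. We also find the exact range of the quantum packing dimension given the Euclidean one.
\end{abstract}

\section{Introduction}

Hausdorff dimension transforms by a simple rule under a typical projection or under fractional Brownian motion, while packing dimension does not. Falconer and Howroyd (1997) found the right substitute, the \emph{packing dimension profile} $\Dim_sE$. It is built from the potentials
\begin{equation}\label{eq:F}
 F_s^\mu(x,r):=\int\min\Big\{1,\frac{r^s}{|x-y|^s}\Big\}\,\mu(dy),
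 \qquad F^\mu_\infty(x,r):=\mu(B(x,r)),
\end{equation}
where $B(x,r)$ is the closed ball. Xiao (1997) showed that the image of $E$ under a $d$-dimensional fractional Brownian motion of index $H$ has packing dimension $H^{-1}\Dim_{Hd}E$. Howroyd (2001) defined a second profile by way of box dimensions. Khoshnevisan and Xiao (2008) proved that the two profiles agree for every real $s>0$, and proposed to use them to find the packing dimensions of other random sets. See Khoshnevisan, Schilling and Xiao (2012), Falconer (2020) and Burrell (2022) for later developments.

Here we take up this program for the relation of Knizhnik, Polyakov and Zamolodchikov (1988). Let $h$ be a log-correlated Gaussian field in $\R^N$, let $0<\gamma<\sqrt{2N}$, and set $Q:=N/\gamma+\gamma/2$. In the associated ``quantum'' geometry, a cube $I$ of side $r$ has size about $r^{\xi Q}e^{\xi h(I)}$, where $h(I)$ is the average of $h$ over $I$. One has $\xi=\gamma$ when size means multiplicative chaos measure, and $\xi=\gamma/d_\gamma$ for the Liouville quantum gravity (LQG) metric, whose dimension is $d_\gamma$. The KPZ relation says that a nonrandom set of Hausdorff dimension $\alpha>0$ has quantum Hausdorff dimension $\la/\xi$, where $\la$ is the smaller root of
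\begin{equation}\label{eq:KPZ}
 \frac\alpha\la+\frac\la2=Q.
\end{equation}
This is due to Rhodes and Vargas (2011) for the measure and to Gwynne and Pfeffer (2022) for the metric. Benjamini and Schramm (2009) proved the analogue for cascades, and Duplantier and Sheffield (2011) proved the relation for scaling exponents that are defined through expectations.

Falconer and Troscheit (2023) showed, for cascades on the line, that the almost sure box dimension does not obey the KPZ relation. They computed it for certain convergent sequences and gave bounds for other sets. To our knowledge, no formula for a general set has been available in any of these models, for either box or packing dimension. Our aim is to supply one.

Let $U:=[0,1)^N$. For a probability measure $\mu$ on $\overline U$, $\la>0$ and $0<r\le\frac12$, define
\begin{equation}\label{eq:T}
 T^\mu_\la(x,r):=\frac1\la\,\frac{\log F^\mu_\infty(x,r)}{\log r}
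 +\int_0^\la\frac{\log F^\mu_{s(u)}(x,r)}{\log r}\,\frac{du}{u^2},
 \qquad s(u):=\frac{u^2}2 .
\end{equation}
Let $\mathscr P_c(E)$ and $\mathscr P_A(E)$ denote the probability measures whose supports are, respectively, compact and finite subsets of $E$. The \emph{integrated packing profile} of a nonempty set $E\subseteq U$ is
\begin{equation}\label{eq:TE}
 \T_\la E:=\sup_{\mu\in\mathscr P_c(E)}\ \essinf_{x}\ \limsup_{r\downarrow0}T^\mu_\la(x,r),
\end{equation}
where the essential infimum refers to $\mu$. Its \emph{integrated box profile} is
\begin{equation}\label{eq:BT}
 \BT_\la E:=\limsup_{r\downarrow0}t_\la(r;E),\qquad
 t_\la(r;E):=\sup_{\mu\in\mathscr P_A(E)}\ \min_{x\in\operatorname{supp}\mu}T^\mu_\la(x,r).
\end{equation}
We write $\qP$ and $\qB$ for quantum packing and upper box dimension; see Section \ref{sec:prelim}.

\begin{theorem}\label{th:main}
Let $E\subseteq U$ be a nonempty, nonrandom analytic set. Then, for Gaussian multiplicative chaos and for the LQG metric,
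\begin{equation}\label{eq:main}
 \qP E=\frac{\la(E)}\xi\quad\text{a.s.},\qquad\text{where}\quad
 \la(E):=\inf\{\la>0:\ \T_\la E\le Q\}.
\end{equation}
If $\dimp E>0$, then $\la(E)$ is the only solution of $\T_\la E=Q$. With $\BT_\la$ in place of $\T_\la$, formula \eqref{eq:main} gives $\qB E$ for every nonempty, nonrandom $E\subseteq U$.
\end{theorem}

If $\mu(B(x,r))\asymp r^\alpha$ and $\la^2\le2\alpha$, then $T^\mu_\la(x,r)\to\alpha/\la+\la/2$, and we are back to \eqref{eq:KPZ}. In general the quantum geometry sees a whole interval of real parameters $s$, whereas fractional Brownian motion sees only $s=Hd$. The next result says exactly how far the packing dimension can fall below the KPZ value.

\begin{theorem}\label{th:range}
If $E\subseteq U$ is analytic and $\dimp E=\alpha>0$, then
\begin{equation}\label{eq:range}
 \frac N\alpha\Big(Q-\sqrt{Q^2-2\alpha^2/N}\Big)\le\xi\,\qP E\le Q-\sqrt{Q^2-2\alpha}\quad\text{a.s.}
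\end{equation}
Every value in this interval is attained by a compact set of packing dimension $\alpha$.
\end{theorem}

For example, take the LQG metric with $\gamma=\sqrt{8/3}$, for which $d_\gamma=4$. Planar sets of packing dimension one then have quantum packing dimensions that fill the interval $[10-2\sqrt{19},\,5-\sqrt{13}\,]$.

Both theorems rest on a formula for the free energy of $h$ on an arbitrary set. Let $\D_n$ denote the half-open dyadic cubes of side $2^{-n}$ in $U$, and $\D_n(E)$ those that meet $E$.

\begin{theorem}\label{th:free}
For all nonempty, nonrandom $E\subseteq U$ and all $\la>0$,
\begin{equation}\label{eq:free}
 \lim_{n\to\infty}\bigg[\frac1{\la\log2^n}\log\sum_{I\in\D_n(E)}e^{\la h(I)}-t_\la(2^{-n};E)\bigg]=0\quad\text{a.s.}
\end{equation}
\end{theorem}

When the cubes in $\D_n(E)$ branch homogeneously, the sum in \eqref{eq:free} is close to the generalized random energy model of Derrida (1985). That model is solved by a convex hull construction; see Capocaccia, Cassandro and Picco (1987) and Bovier and Kurkova (2004). We borrow this construction. The new point is that the potentials \eqref{eq:F} encode the convex hull, point by point, and that this leads to a formula for sets with no homogeneity at all.

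All three theorems hold also for multiplicative cascades on the line whose weights have moments of all real orders. One only changes $Q$ and the function $s(u)$, and the endpoints in \eqref{eq:range} become those of Proposition \ref{pr:range}. We treat the two cases together. Lower box dimension and critical $\gamma$ are not considered.

Section \ref{sec:prelim} describes the models. Theorem \ref{th:free} is proved in Section \ref{sec:free}. In Section \ref{sec:equiv} we show that $\T_\la$ is the regularization of $\BT_\la$, which is the analogue of the theorem of Khoshnevisan and Xiao. Section \ref{sec:main} contains the proof of Theorem \ref{th:main}, and Section \ref{sec:range} contains that of Theorem \ref{th:range} together with an application to thick points.

We write $\lg$ for $\log_2$. The cube of $\D_n$ that contains $x$ is $I_n(x)$, and $cI$ is the concentric dilate of $I$. The letter $K$ stands for a positive constant, not always the same, that may depend on the model and on $\la$. Other dependence is shown by a subscript.

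\section{Quantum Dimensions and Dimension Profiles}\label{sec:prelim}

\subsection{The Models}
Let $h$ be a centered Gaussian generalized field on a neighborhood of $\overline U$, with covariance $C(x,y)=\log(1/|x-y|)+g(x,y)$, where $g$ is bounded and continuous. We write $C(x,I)$ and $C(I,I')$ for the averages of $C$ over cubes. Let
\[
 M(dx)=e^{\gamma h(x)-\gamma^2\E h(x)^2/2}\,dx
\]
be the multiplicative chaos of Kahane (1985). The measure $M$ is a.s.\ nonatomic and has full support, $M(U)$ has negative moments of all orders, and
\begin{equation}\label{eq:girsanov}
 \E[M(A)\Phi(h)]=\int_A\E\,\Phi(h+\gamma C(x,\cdot))\,dx
\end{equation}
for every measurable $\Phi\ge0$. Kahane's convexity inequality says that the mean of a convex function of the total mass, with power growth at $0$ and $\infty$, increases with the covariance kernel. For these facts see Rhodes and Vargas (2014) and Berestycki and Powell (2025).

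A \emph{cascade} is built from independent copies $W(I)$, $I\in\bigcup_{n\ge1}\D_n$, of a nonconstant random variable $W>0$, with $N=1$. We assume that
\[
 \E W=1,\qquad \E[W\lg W]<1,\qquad \E W^p<\infty\ \text{ for all }p\in\R .
\]
The measures $\prod_{j\le n}W(I_j(x))\,dx$ converge to a nonatomic measure $M$ of full support with $\E M(U)=1$ (Kahane and Peyri\`ere, 1976). The total mass has negative moments of all orders (Molchan, 1996).

We consider three notions of a \emph{quantum ball} of radius $\delta$ about $x$.

\smallskip\noindent
\textbf{Model A.} $M$ is Gaussian chaos in $\R^N$, and $\xi=\gamma$. The quantum ball is the smallest closed Euclidean ball about $x$ whose mass is at least $\delta$.

\smallskip\noindent
\textbf{Model B.} $N=2$, $h$ is the whole-plane Gaussian free field with mean zero on the unit circle, and $\xi=\gamma/d_\gamma$. We use the closed balls of the LQG metric $D$ (Ding et al., 2020; Gwynne and Miller, 2021).

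\smallskip\noindent
\textbf{Model C.} $N=1$, and $M$ is either Gaussian chaos ($\xi=\gamma$) or a cascade ($\xi=1$). We use the closed balls of the metric $M([x,y])$ on $[0,1]$.

\smallskip
Let $N_\delta(E)$ be the largest number of disjoint quantum balls of radius $\delta$ with centers in $E$, and set
\[
 \qB E:=\limsup_{\delta\downarrow0}\frac{\log N_\delta(E)}{\log(1/\delta)},\qquad
 \qP E:=\inf\Big\{\sup_k\qB E_k:\ E=\bigcup_{k=1}^\infty E_k\Big\}.
\]
In Model C these are the ordinary dimensions of the image of $E$ under $x\mapsto M([0,x])$.

The metric $D$ is a length metric that induces the Euclidean topology. We need one estimate for it (Dub\'edat et al., 2020, Proposition 3.1, together with translation invariance). Let $O$ be a connected open set, and let $\Sigma_1,\Sigma_2\subset O$ be disjoint, compact, connected sets that are not singletons. Write $D(\cdot\,,\cdot\,;O)$ for the infimum of the $D$-lengths of paths in $O$, and $h_r(z)$ for the circle average. Then, for every $p>0$, uniformly in $z$ and $r$,
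\begin{equation}\label{eq:DFGPS}
 \P\Big\{R^{-1}\le\frac{D(z+r\Sigma_1,\,z+r\Sigma_2;\,z+rO)}{r^{\xi Q}e^{\xi h_r(z)}}\le R\Big\}=1-O(R^{-p})
 \quad\text{as }R\to\infty .
\end{equation}

\subsection{Logarithmic Weights}
Set $S(U):=0$. For $I\in\D_n$, $n\ge1$, the weight $S(I)$ and the related parameters are defined as follows. In the Gaussian case,
\[
 S(I):=\frac{h(I)}{\log2},\qquad\Lambda(u):=\frac{u^2}2,\qquad\la_*:=\gamma .
\]
For a cascade, with $x\in I$,
\begin{gather*}
 S(I):=\sum_{j=1}^n\big(\lg W(I_j(x))-\E\lg W\big),\qquad
 \Lambda(u):=\lg\E W^u-u\,\E\lg W,\\
 \la_*:=1,\qquad Q:=1-\E\lg W .
\end{gather*}
From now on \eqref{eq:T} is understood with
\[
 s(u):=u\Lambda'(u)-\Lambda(u),
\]
which is $u^2/2$ in the Gaussian case. In both cases $\Lambda$ is smooth and strictly convex with $\Lambda(0)=\Lambda'(0)=0$. The function $s$ increases strictly on $[0,\infty)$, $s(u)\le Ku^2$ on $[0,\la]$, and
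\begin{equation}\label{eq:Lambda}
 \int_0^vs(u)\,\frac{du}{u^2}=\frac{\Lambda(v)}v,\qquad
 N+\Lambda(\la_*)=Q\la_*,\qquad s(\la_*)<N .
\end{equation}
The derivative of $(N+\Lambda(u))/u$ is $(s(u)-N)/u^2$. Therefore
\[
 Q_0:=\inf_{u>0}\frac{N+\Lambda(u)}u<Q .
\]
Write $S_j(x):=S(I_j(x))$ and $\omega_j(x):=S_j(x)-S_{j-1}(x)$. Define
\[
 \sigma(I):=2^{\xi(S(I)-Qn)}\quad(I\in\D_n),\qquad
 Z_n(\la;E):=\sum_{I\in\D_n(E)}2^{\la S(I)} .
\]
In this notation Theorem \ref{th:free} asserts that
\begin{equation}\label{eq:free2}
 \lg Z_n(\la;E)=\la n\,t_\la(2^{-n};E)+o(n)\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:weights}
{\rm(i)} Let $(u_j)_{j\le n}$ and $(v_j)_{j\le n}$ be sequences in $[-L,L]$ that change value at most $L$ times. Let $x,y\in U$ and $0\le m\le n$, and suppose that $m=n$ or $|x-y|>2^{-m-1}$. Then
\[
 \bigg|\lg\E\,2^{\sum_{j\le n}u_j\omega_j(x)+\sum_{m<j\le n}v_j\omega_j(y)}
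 -\sum_{j\le n}\Lambda(u_j)-\sum_{m<j\le n}\Lambda(v_j)\bigg|\le K_L .
\]

{\rm(ii)} For all nonempty $E\subseteq U$, $n\ge1$ and $\eta\in(0,1)$, the sum $Z=Z_n(\la;E)$ satisfies
\[
 \P\{|\lg Z-\E\lg Z|>\eta n\}\le2\cdot2^{-\eta^2n/K}.
\]

{\rm(iii)} Almost surely, $\limsup_nn^{-1}\max_{I\in\D_n}S(I)\le Q_0$.
\end{lemma}

\begin{proof}
For a cascade the variables in (i) are independent, and the difference is zero. In the Gaussian case, averaging $C$ over cubes gives
\[
 (\log2)\operatorname{Cov}(S_j(x),S_k(y))=\min\{j,k,\lg(1/|x-y|)\}+O(1).
\]
The exponent in (i) is a linear combination of at most $2L+2$ increments of $S_\cdot(x)$ and $S_\cdot(y)$. Their mutual covariances are $O(1)$, and an increment over $k$ steps has variance $k/\log2+O(1)$. This proves (i). Part (iii) follows from $\E Z_n(u;U)\le K_u2^{(N+\Lambda(u))n}$ and the Borel--Cantelli lemma.

In the Gaussian case $\lg Z$ is a $K\sqrt n$-Lipschitz function of a standard normal vector, so (ii) is Gaussian concentration. For cascades we use a martingale argument from the theory of directed polymers (Comets, Shiga and Yoshida, 2003). Let $Z^{(k)}$ be the sum obtained by setting $\omega_k\equiv0$. Given the weights of the other levels, $Z/Z^{(k)}$ is a convex combination of copies of $2^{\la\omega_k}$. By Jensen's inequality, $Z/Z^{(k)}$ and its reciprocal have conditional means at most $K$. Let $\mathscr F_k$ be generated by the first $k$ levels. The martingale difference $d_k:=\E[\log Z\mid\mathscr F_k]-\E[\log Z\mid\mathscr F_{k-1}]$ does not change if $Z$ is replaced by $Z/Z^{(k)}$. Hence $\E[e^{|d_k|}\mid\mathscr F_{k-1}]\le K$, and so $\E[e^{td_k}\mid\mathscr F_{k-1}]\le e^{Kt^2}$ for $|t|\le1$. Chernoff's bound yields (ii).
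\end{proof}

\subsection{The Integrated Profiles}
For a probability measure $\mu$ on $\overline U$, $x\in\overline U$ and $s<\infty$,
\begin{equation}\label{eq:trivial}
 (r/\sqrt N)^s\le F^\mu_s(x,r)\le1 .
\end{equation}
Thus the integral in \eqref{eq:T} converges and $T^\mu_\la\ge0$. Since $T^\mu_\la(x,r)\log(1/r)$ is nonincreasing in $r$, the upper limits in \eqref{eq:TE} and \eqref{eq:BT} can be taken along $r=2^{-n}$. We will often use the elementary bound
\begin{equation}\label{eq:smallu}
 \int_0^\la\min\{c,Ku^2n\}\,\frac{du}{u^2}\le2\sqrt{Kcn}.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\mu,\nu$ be probability measures on $\overline U$, $x,y\in\overline U$, $r\le\frac14$ and $2\le R\le1/r$. Suppose that $F^\nu_s(y,r)\le R\,F^\mu_s(x,2r)$ for all $s\in(0,s(\la)]\cup\{\infty\}$. If $T^\mu_\la(x,2r)\ge t\ge0$, then
\[
 T^\nu_\la(y,r)\ge t-K(1+t)\sqrt{\lg R/\lg(1/r)} .
\]
\end{lemma}

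\begin{proof}
By \eqref{eq:trivial}, $\lg F^\nu_{s(u)}(y,r)-\lg F^\mu_{s(u)}(x,2r)\le\min\{\lg R,\,Ku^2\lg(1/r)\}$. Hence \eqref{eq:smallu} gives
$T^\nu_\la(y,r)\lg(1/r)\ge t\lg(1/2r)-\la^{-1}\lg R-K\sqrt{\lg R\,\lg(1/r)}$.
\end{proof}

Finally, we recall that $\Dim_sE=\sup_{\mu\in\mathscr P_c(E)}\essinf_x\limsup_{r\downarrow0}\log F_s^\mu(x,r)/\log r$, and that $\Dim_\infty E=\dimp E$ for analytic $E$ (Hu and Taylor, 1994). By restricting $\mu$ to compact subsets one sees that, for every $\mu\in\mathscr P_c(E)$ and $s\in(0,\infty]$,
\begin{equation}\label{eq:Dims}
 \limsup_{r\downarrow0}\frac{\log F^\mu_s(x,r)}{\log r}\le\Dim_sE\quad\text{for $\mu$-a.e.\ }x .
\end{equation}

\section{Proof of Theorem \ref{th:free}}\label{sec:free}

Fix $\la>0$. Let $n\ge2$, let $\mu$ be a probability measure on $U$, and let $x\in U$ satisfy $\mu(B(x,2^{-n}))>0$. Define $f_x(0):=0$ and
\[
 f_x(k):=-\lg\mu(B(x,2^{-k}))\quad(1\le k\le n),\qquad
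 G_s(x):=\min_{0\le k\le n}\big[f_x(k)+s(n-k)\big].
\]
Let $0\le a_1\le\dots\le a_n$ be the increments of the greatest convex minorant of $f_x$ on $\{0,\dots,n\}$. Thus
\begin{equation}\label{eq:hull}
 a_1+\dots+a_k\le f_x(k),\quad\text{with equality if $k=n$ or $a_k<a_{k+1}$}.
\end{equation}
Set
\begin{gather*}
 u_j^*:=\max\{u\in[0,\la]:s(u)\le a_j\},\qquad\chi(u):=\la\Lambda'(u)-s(u),\\
 \Theta(x):=f_x(n)+\sum_{j=1}^n\chi(u^*_j).
\end{gather*}
The first lemma identifies the integrated potential with the convex hull expression $\Theta$.

\begin{lemma}\label{lem:hull}
Uniformly in $\mu$ and $x$,
\[
 \Theta(x)=f_x(n)+\la\int_0^\la G_{s(u)}(x)\,\frac{du}{u^2}
 =\la n\,T^\mu_\la(x,2^{-n})+O\big(\sqrt{n\log n}\big).
\]
\end{lemma}

\begin{proof}
It follows from \eqref{eq:hull} that $G_s(x)=\sum_j\min\{a_j,s\}$. If $u^*_j>0$, then by \eqref{eq:Lambda},
\[
 \la\int_0^\la\min\{a_j,s(u)\}\,\frac{du}{u^2}
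 =\frac{\la\Lambda(u_j^*)}{u_j^*}+s(u_j^*)\Big(\frac\la{u_j^*}-1\Big)=\chi(u^*_j).
\]
If $u_j^*=0$, the integral and $\chi(u_j^*)$ both vanish. This proves the first equality.

Splitting the integral in \eqref{eq:F} into dyadic annuli shows that, for $s\le s(\la)$,
\[
 K^{-1}2^{-G_s(x)}\le F^\mu_s(x,2^{-n})\le K(n+1)2^{-G_s(x)} .
\]
Also, $G_{s(u)}(x)$ and $-\lg F^\mu_{s(u)}(x,2^{-n})$ both lie in $[0,Ku^2n]$. Now apply \eqref{eq:smallu} with $c=K\log n$.
\end{proof}

For a sequence $u=(u_j)_{j\le n}$ write
\[
 Y^u_k(x):=\sum_{j\le k}\big(u_j\omega_j(x)-\Lambda(u_j)\big).
\]
This depends on $x$ only through $I_k(x)$, so we may also write $Y^u_k(I)$ for $I\in\D_k$. For an integer $L\ge1$, let $\mathscr U$ be the set of nondecreasing sequences of length $n$ with values in $\{0,\la/L,2\la/L,\dots,\la\}$. It has at most $(n+1)^L$ elements.

\begin{lemma}\label{lem:upper}
Let $A_n\subseteq U$ be nonempty sets and $\mu_n$ probability measures on $U$, all nonrandom. Then a.s.,
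\[
 \lg Z_n(\la;A_n)\le\la n\sup_{x\in A_n}T^{\mu_n}_\la(x,2^{-n})+o(n).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_n$. We may assume that the supremum is finite. For $u\in\mathscr U$ and $1\le k\le n$ let
\[
 V_k^u:=\sum_{I\in\D_k}\mu(3I)\,2^{Y_k^u(I)} .
\]
By Lemma \ref{lem:weights}(i), $\E V_k^u\le K_L$. Hence, a.s.\ for all large $n$, we have $V_k^u\le n^{L+3}$ for all $k$ and $u$. Since $B(x,2^{-k})\subseteq3I_k(x)$, it follows that
\begin{equation}\label{eq:barrier}
 Y_k^u(x)\le f_x(k)+(L+3)\lg n\qquad(x\in A_n,\ 1\le k\le n,\ u\in\mathscr U).
\end{equation}

Fix $x\in A_n$. Let $u_j$ be the smallest positive multiple of $\la/L$ that is at least $u_j^*$, and put $u_{n+1}:=\la$. Summation by parts gives
\[
 \la S_n(x)=\sum_{j=1}^n\frac{\la\Lambda(u_j)}{u_j}
 +\sum_{k=1}^n\Big(\frac\la{u_k}-\frac\la{u_{k+1}}\Big)Y_k^u(x)+Y_n^u(x).
\]
The coefficients of the middle sum are nonnegative and add up to at most $L$. They vanish unless $k=n$ or $a_k<a_{k+1}$. By \eqref{eq:barrier} and \eqref{eq:hull}, that sum is therefore at most $\sum_ja_j(\la/u_j-1)+K_L\lg n$. For each $j$, either $u_j=\la$ or $a_j=s(u_j^*)\le s(u_j)$. In both cases
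\[
 \frac{\la\Lambda(u_j)}{u_j}+a_j\Big(\frac\la{u_j}-1\Big)\le\chi(u_j)\le\chi(u^*_j)+\frac KL .
\]
Consequently,
\[
 2^{\la S_n(x)}\le n^{K_L}\,2^{\Theta(x)+Kn/L}\,\mu(3I_n(x))\sum_{u\in\mathscr U}2^{Y^u_n(x)} .
\]
Sum over one point $x\in A_n$ from each cube of $\D_n(A_n)$, and use the bound on $V_n^u$. We obtain $\lg Z_n(\la;A_n)\le\sup_{A_n}\Theta+Kn/L+K_L\lg n$. Since $L$ is arbitrary, Lemma \ref{lem:hull} completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mu_n$ be nonrandom probability measures with finite supports $A_n\subseteq U$. Then a.s.,
\[
 \lg Z_n(\la;A_n)\ge\la n\min_{x\in A_n}T^{\mu_n}_\la(x,2^{-n})-o(n).
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_n$, $Z=Z_n(\la;A_n)$ and $\theta:=\min_{A_n}\Theta$. Fix $L$ and a small $\e>0$. For each $x\in A_n$, round the numbers $u_j^*$ down to multiples of $\la/L$. There is a set $A\subseteq A_n$ with $\mu(A)\ge(n+1)^{-L}$ on which this produces the same sequence $u\in\mathscr U$. Write $Y_k=Y_k^u$ and $b_k:=\sum_{j\le k}s(u_j)$. By \eqref{eq:hull},
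\begin{equation}\label{eq:bk}
 b_k\le f_x(k)\qquad(x\in A,\ 0\le k\le n).
\end{equation}
Consider the event
\[
 \mathscr G_x:=\Big\{\max_{k\le n}\,(Y_k(x)-b_k)\le\e n\ \text{ and }\ \la S_n(x)\ge\la\sum_{j\le n}\Lambda'(u_j)-\e n\Big\}.
\]
Lemma \ref{lem:weights}(i) and Taylor's formula show that, for $0<t<1$, the quantities
\[
 \E\,2^{Y_n(x)+t(Y_k(x)-b_k)}\qquad\text{and}\qquad
 \E\,2^{Y_n(x)-t\la(S_n(x)-\sum_j\Lambda'(u_j))}
\]
are at most $K_L2^{Kt^2n}$. Taking $t$ to be a small multiple of $\e$, we see that $\E[2^{Y_n(x)};\mathscr G_x^c]\to0$ uniformly in $x$. Also $\E2^{Y_n(x)}\ge1/K_L$. Thus, for large $n$,
\[
 \Xi:=\int_A2^{Y_n(x)}\mathbf 1_{\mathscr G_x}\,\mu(dx)
 \qquad\text{satisfies}\qquad\E\,\Xi\ge K_L^{-1}n^{-L}.
\]

Given $x,y\in A$, let $m$ be the largest $k\in\{1,\dots,n\}$ with $|x-y|\le2^{-k}$, or $m=0$ if there is none. By Lemma \ref{lem:weights}(i),
\[
 \E\big[2^{Y_n(x)+Y_n(y)};\mathscr G_y\big]
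 \le2^{b_m+\e n}\,\E\,2^{Y_n(x)+Y_n(y)-Y_m(y)}\le K_L2^{b_m+\e n}.
\]
For fixed $x$, the points $y$ with a given value of $m$ have mass at most $2^{-f_x(m)}\le2^{-b_m}$, by \eqref{eq:bk}. Hence $\E\,\Xi^2\le K_Ln2^{\e n}$. The Paley--Zygmund inequality implies that, for large $n$,
\begin{equation}\label{eq:PZ}
 \P\{\Xi\ge2^{-\e n}\}\ge2^{-2\e n}.
\end{equation}

On $\mathscr G_x$ we have
\[
 Y_n(x)-\la S_n(x)\le-\sum_j\chi(u_j)+2\e n\le f_x(n)-\theta+2\e n+Kn/L .
\]
Moreover $\int_I2^{f_x(n)}\mu(dx)\le K$ for every $I\in\D_n$, because $I$ is a union of boundedly many sets of diameter at most $2^{-n}$. Therefore $\Xi\le K2^{-\theta+2\e n+Kn/L}Z$. By \eqref{eq:PZ}, the event $\{\lg Z\ge\theta-4\e n-Kn/L\}$ has probability at least $2^{-2\e n}$. Compare this with Lemma \ref{lem:weights}(ii), taking $\eta$ to be a large multiple of $\sqrt\e$. It follows that
\[
 \E\lg Z\ge\theta-K\sqrt\e\,n-Kn/L\quad\text{for large }n .
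\]
By Lemma \ref{lem:weights}(ii) again, $\lg Z-\E\lg Z=o(n)$ a.s. Let $\e\downarrow0$ and $L\to\infty$, and apply Lemma \ref{lem:hull}.
\end{proof}

The two lemmas match if $T^\mu_\la$ is constant on the support of $\mu$. A fixed point argument produces such a measure. A similar device is used for majorizing measures by Bednorz (2015).

\begin{lemma}\label{lem:equal}
Let $A\subset U$ be a nonempty finite set whose points are more than $r$ apart. There is a probability measure $\mu$ with support $A$ such that $T^\mu_\la(\cdot\,,r)$ is constant on $A$.
\end{lemma}

\begin{proof}
For a probability measure $\mu$ on $A$ and $x\in A$, put
\[
 v_\mu(x):=-\la\int_0^\la\log F^\mu_{s(u)}(x,r)\,\frac{du}{u^2}.
\]
By \eqref{eq:trivial} and dominated convergence, this is finite and continuous in $\mu$. Brouwer's theorem gives $\mu$ such that $\mu\{x\}=e^{v_\mu(x)}/\sum_{y\in A}e^{v_\mu(y)}$ for all $x\in A$. Since $F^\mu_\infty(x,r)=\mu\{x\}$, we get $\la T^\mu_\la(x,r)\log(1/r)=\log\sum_{y\in A}e^{v_\mu(y)}$.
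\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
We prove \eqref{eq:free2}. The lower bound follows from Lemma \ref{lem:lower}, applied to measures that nearly attain $t_\la(2^{-n};E)$. For the upper bound, choose one point of $E$ in each cube of $\D_n(E)$. Split these points into at most $3^N$ classes, in each of which they are more than $2^{-n}$ apart. Lemma \ref{lem:equal} gives a measure on each class for which $T^\mu_\la(\cdot\,,2^{-n})$ is constant on the class. The constant is at most $t_\la(2^{-n};E)$, by the definition of $t_\la$. Apply Lemma \ref{lem:upper} to each class and add.
\end{proof}

\section{An Equivalent Definition}\label{sec:equiv}

In the manner of Howroyd (2001), define
\[
 \PT_\la E:=\inf\Big\{\sup_k\BT_\la E_k:\ E=\bigcup_{k=1}^\infty E_k\Big\},
\]
where the empty set has profile $0$. This set function is monotone and countably stable. The construction in the next proof is of the kind used by Joyce and Preiss (1995) and Howroyd (2001).

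\begin{proposition}\label{pr:equiv}
If $E\subseteq U$ is nonempty and analytic, then $\T_\la E=\PT_\la E$. Moreover, if $0\le t<\T_\la E$, there is a nonempty compact set $\Sigma\subseteq E$ such that $\BT_\la(\Sigma\cap O)\ge t$ for every open set $O$ that meets $\Sigma$.
\end{proposition}

\begin{proof}
We start with an observation. Suppose that $\mu,\nu$ are measures, that $\nu$ is the image of $\mu$ under a map $p$ which moves points by at most $r/2$, and that $x$ is in the domain of $p$. Then
\begin{equation}\label{eq:move}
 F^\nu_s(p(x),r)\le F^\mu_s(x,2r)\quad\text{and}\quad F^\mu_s(x,r)\le F^\nu_s(p(x),2r)
\end{equation}
for all $s\in(0,\infty]$. This holds because distances change by at most $r$.

\emph{Step 1.} Let $\mu$ be a probability measure on $U$ and let $A\subseteq U$. Suppose that $\limsup_rT^\mu_\la(x,r)\ge t$ on a subset of $\overline A$ of positive measure. We claim that $\BT_\la A\ge t$.

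We may assume that $t>0$. Fix $t'\in(0,t)$, and let $A_n:=\{x\in\overline A:T^\mu_\la(x,2^{-n})>t'\}$. By the Borel--Cantelli lemma, $\mu(A_n)\ge n^{-2}$ for infinitely many $n$. For such an $n$ put $r=2^{-n-1}$, and choose a Borel map $p:A_n\to A$ with finitely many values that moves points by at most $r/2$. Let $\nu$ be the image under $p$ of the normalized restriction of $\mu$ to $A_n$. By \eqref{eq:move}, $F^\nu_s(p(x),r)\le n^2F^\mu_s(x,2r)$ for $x\in A_n$. Lemma \ref{lem:compare} yields $t_\la(r;A)\ge t'-o(1)$, and the claim follows.

If $\mu\in\mathscr P_c(E)$ and $E=\bigcup_kE_k$, then some $\overline{E_k}$ has positive measure. So Step 1 shows that $\T_\la E\le\PT_\la E$.

\emph{Step 2.} Let $0\le t<\PT_\la E$. Write $E=\varphi(\mathbf N^{\mathbf N})$ with $\varphi$ continuous. Remove from $\mathbf N^{\mathbf N}$ every cylinder $V$ such that $\PT_\la\varphi(V)\le t$. By countable stability, what remains is a nonempty closed set $\Pi$, and $\BT_\la\varphi(V\cap\Pi)>t$ for every cylinder $V$ that meets $\Pi$.

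We build finite families $\mathscr V_k$ of cylinders that meet $\Pi$, with weights $w(V)>0$ that add up to one. The sets $\varphi(V)$, $V\in\mathscr V_k$, will be at mutual distance at least some $d_k\in(0,1]$. Begin with $\mathscr V_0=\{\mathbf N^{\mathbf N}\}$. Given $\mathscr V_k$, let $R_k:=1+(\sqrt N/d_k)^{s(\la)}$. For each $V\in\mathscr V_k$ choose $r=r_V$ and $\nu\in\mathscr P_A(\varphi(V\cap\Pi))$ such that
\[
 r<\tfrac14d_k,\qquad r\le R_k^{-k-1},\qquad T^\nu_\la(y,2r)>t\ \text{ at every atom $y$ of }\nu .
\]
For each atom $y$ choose a cylinder $V_y\subseteq V$ of length greater than $k$ that meets $\Pi$ and has $\varphi(V_y)\subseteq B(y,\rho)$. Here $\rho\le r/2$ is less than a third of the distance between any two atoms. Give $V_y$ the weight $w(V)\nu\{y\}$. These cylinders form $\mathscr V_{k+1}$.

The weights define a probability measure on the compact set $\bigcap_k\bigcup_{V\in\mathscr V_k}V$. Let $\mu$ be its image under $\varphi$. The support $\Sigma$ of $\mu$ is a compact subset of $E$. Let $x\in\Sigma\cap\varphi(V_y)$, in the notation above. The mass outside $\varphi(V)$ lies at distance at least $d_k$ from $x$. Hence, by \eqref{eq:move} and \eqref{eq:trivial},
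\[
 F^\mu_s(x,r)\le F^\nu_s(y,2r)+(r/d_k)^s\le R_kF^\nu_s(y,2r)\qquad(0<s\le s(\la)).
\]
The same bound holds for $s=\infty$, when the term $(r/d_k)^s$ is absent. Lemma \ref{lem:compare} gives $T^\mu_\la(x,r_V)\ge t-K(1+t)(k+1)^{-1/2}$. Therefore $\limsup_rT^\mu_\la(x,r)\ge t$ for every $x\in\Sigma$, and $\T_\la E\ge t$. This proves the equality. The last assertion follows from Step 1, because $\mu(\Sigma\cap O)>0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We first check that the profiles cross the level $Q$ at most once.

\begin{lemma}\label{lem:shape}
Let $\tau(\la)$ denote $\BT_\la E$ or $\PT_\la E$, where $E\subseteq U$ is nonempty, and let $\la_0:=\inf\{\la>0:\tau(\la)\le Q\}$. Then $\la_0\le\la_*$. The function $\tau$ is continuous and nonincreasing, $\tau>Q$ on $(0,\la_0)$, and $\tau<Q$ on $(\la_0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:free2}, $\BT_\la E=\limsup_n(\la n)^{-1}\lg Z_n(\la;E)$ a.s. Let $\la<\la'$. Monotonicity of $\ell^p$ norms, H\"older's inequality and Lemma \ref{lem:weights}(iii) give
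\[
 \tau(\la')\le\tau(\la)\le\tau(\la')+N\Big(\frac1\la-\frac1{\la'}\Big),\qquad
 \tau(\la')\le\frac\la{\la'}\,\tau(\la)+\Big(1-\frac\la{\la'}\Big)Q_0
\]
for the box profile. Also $\tau(\la_*)\le Q$, because $\E Z_n(\la_*;U)\le K2^{Q\la_*n}$. All of these inequalities pass to the regularization. Since $Q_0<Q$, the lemma follows.
\end{proof}

Next we compare $\sigma(I)$ with the actual quantum geometry.

\begin{lemma}\label{lem:mass}
In Models {\rm A} and {\rm C} the following hold a.s.\ for all large $n$.

{\rm(i)} Given $\e>0$, we have $M(I)>2^{-\e n}\sigma(I)$ for every $I\in\D_n$.

{\rm(ii)} Given a nonempty, nonrandom $E\subseteq U$, $q\in(0,1]$ and $\kappa\ge1$ (with $\kappa=1$ for cascades),
\[
 \sum_{I\in\D_n(E)}M(\kappa I)^q\le n^2\sum_{I\in\D_n(E)}\sigma(I)^q .
\]
\end{lemma}

\begin{proof}
For a cascade, $M(I)/\sigma(I)$ is a copy of $M(U)$. For Gaussian chaos, the field $h-h(I)$ on $I$, rescaled to $U$, has covariance $\log(1/|x-y|)+O(1)$ uniformly in $I$. The ratio $M(I)/\sigma(I)$ is within constant factors of the total mass of its chaos. By Kahane's inequality, in both cases $\sup_I\E[(M(I)/\sigma(I))^{-p}]<\infty$ for every $p>0$. Part (i) follows from the Borel--Cantelli lemma.

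For (ii), let $\pi_I:=\sigma(I)^q/\sum_{I'\in\D_n(E)}\sigma(I')^q$. Since $z^q\le1+z$, it suffices to prove that
\begin{equation}\label{eq:gibbs}
 \E\big[\pi_I\,M(\kappa I)/\sigma(I)\big]\le K_\kappa\,\E\,\pi_I .
\end{equation}
Indeed, the ratio of the two sums in (ii) then has bounded mean, and the Borel--Cantelli lemma applies. For a cascade, \eqref{eq:gibbs} follows by conditioning on the first $n$ levels. In the Gaussian case write $r=2^{-n}$, so that $\sigma(I)=r^{N+\gamma^2/2}e^{\gamma h(I)}$. By \eqref{eq:girsanov} and the Cameron--Martin formula, the left side of \eqref{eq:gibbs} equals
\[
 r^{-N-\gamma^2/2}\int_{\kappa I}e^{\gamma^2C(I,I)/2-\gamma^2C(x,I)}\,
 \E\,\pi_I\big(h+\gamma C(x,\cdot)-\gamma C(I,\cdot)\big)\,dx .
\]
For $x\in\kappa I$, both $C(I,I)$ and $C(x,I)$ equal $\log(1/r)+O(1)$. Also $|C(x,I')-C(I,I')|\le K_\kappa$ for all $I'\in\D_n$, so the shift changes $\pi_I$ by a bounded factor. This proves \eqref{eq:gibbs}.
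\end{proof}

The chaining of crossings in the next lemma is standard for the LQG metric; compare Dub\'edat et al.\ (2020).

\begin{lemma}\label{lem:metric}
In Model {\rm B}, given $\e>0$, the following hold a.s.\ for all large $n$ and all $I\in\D_n$.

{\rm(i)} $D(\partial(2I),\partial(3I))>2^{-\e n}\sigma(I)$.

{\rm(ii)} For all $x,y\in I$,
\[
 D(x,y)\le\sum_{k\ge n}2^{\e k}\big[\sigma(I_k(x))+\sigma(I_k(y))\big].
\]
\end{lemma}

\begin{proof}
Let $I=z+[0,r)^2$. The variable $h_r(z)-h(I)$ is centered Gaussian with bounded variance. So, for any fixed $O,\Sigma_1,\Sigma_2$, the estimate \eqref{eq:DFGPS} and the Borel--Cantelli lemma show that the distance in \eqref{eq:DFGPS} is within a factor $2^{\e n/2}$ of $\sigma(I)$, for all large $n$ and all $I\in\D_n$. This proves (i).

Now take $O=(-2,3)\times(0,1)$, $\Sigma_1=\{-\frac32\}\times[\frac13,\frac23]$ and $\Sigma_2=\{\frac52\}\times[\frac13,\frac23]$. We obtain a horizontal path for $I$, and likewise a vertical one. The two paths intersect. Their union $\Gamma(I)$ lies in $5I$ and, for large $n$, has $D$-diameter at most $2^{\e n}\sigma(I)$. The vertical path of each dyadic child of $I$ crosses the horizontal path of $I$. Thus consecutive sets $\Gamma(I_k(x))$ intersect, and they converge to $x$. The triangle inequality yields (ii).
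\end{proof}

\begin{lemma}\label{lem:box}
Let $E\subseteq U$ be nonempty and nonrandom, and put $q:=\la/\xi$. If $\BT_\la E>Q$, then $\qB E\ge q$ a.s. If $\BT_\la E<Q$, then $\qB E\le q$ a.s.
\end{lemma}

\begin{proof}
Note that $\sum_{I\in\D_n(E)}\sigma(I)^q=2^{-\la Qn}Z_n(\la;E)$.

Suppose that $\BT_\la E>Q$. By \eqref{eq:free2}, there is $\e>0$ such that this sum exceeds $2^{3\e n}$ for infinitely many $n$. By Lemma \ref{lem:weights}(iii), $\sigma(I)\le2^{-n/K}$ for all large $n$. The cubes with $\sigma(I)^q\le2^{-Nn}$ contribute at most one. Sort the others into $O(n)$ classes according to the integer part of $\lg\sigma(I)$. For infinitely many $n$ we find $\delta\le2^{-n/K}$ such that at least $2^{2\e n}\delta^{-q}$ cubes of $\D_n(E)$ satisfy $\sigma(I)\ge\delta$.

Put $\delta':=2^{-\e n/q}\delta$, and choose a point of $E$ in each of these cubes. In Models A and B, Lemmas \ref{lem:mass}(i) and \ref{lem:metric}(i) show that the quantum balls of radius $\delta'$ about these points have Euclidean diameter at most $K2^{-n}$. So a fixed proportion of them are disjoint. In Model C each chosen interval has mass greater than $\delta'$, and we keep every fourth one. In all cases $N_{\delta'}(E)\ge K^{-1}2^{\e n}(\delta')^{-q}$. Hence $\qB E\ge q$.

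Now suppose that $\BT_\la E<Q$. By \eqref{eq:free2} there is $\e>0$ such that
\begin{equation}\label{eq:zeta}
 \sum_{n\ge1}\ \sum_{I\in\D_n(E)}\big(2^{2\e n}\sigma(I)\big)^q<\infty\quad\text{a.s.}
\end{equation}
We show that $N_\delta(E)=O(\delta^{-q})$. In Models A and C this is clear when $q\ge1$, since $M$ is locally finite. So there we may assume that $q<1$. Then \eqref{eq:zeta} and Lemma \ref{lem:mass}(ii) show that $\sum M(\kappa I)^q<\infty$, where the sum is over the small dyadic cubes that meet $E$.

In Model A, take disjoint quantum balls of radius $\delta$ with centers in $E$. For each of them, let $I$ be the largest dyadic cube that contains the center and has diameter at most the Euclidean radius of the ball. These cubes are distinct, and they are uniformly small when $\delta$ is small. Each ball lies in $\kappa I$ for $\kappa=4\sqrt N+2$. Hence $N_\delta(E)\delta^q\le\sum M(\kappa I)^q$.

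In Model C, cover $E$ by the maximal dyadic intervals that meet $E$ and have mass less than $\delta$. Each contains at most one center of a family of disjoint balls of radius $\delta$, and its parent has mass at least $\delta$. Hence $N_\delta(E)\le2\delta^{-q}\sum M(I)^q$ for small $\delta$, where now all dyadic intervals that meet $E$ are included.

In Model B, let $n_0$ be such that Lemma \ref{lem:metric} holds for $n\ge n_0$. For $x\in E$, let $n(x)$ be the least $n\ge n_0$ such that $2^{2\e k}\sigma(I_k(x))<\delta$ for all $k\ge n$. It exists by \eqref{eq:zeta}. The cube $I_{n(x)}(x)$ either belongs to $\D_{n_0}$ or has a parent $I\in\D_k(E)$ with $2^{2\e k}\sigma(I)\ge\delta$. By \eqref{eq:zeta} there are $O(\delta^{-q})$ such cubes. By Lemma \ref{lem:metric}(ii), two points of $E$ that give the same cube are within distance $K_\e\delta$. So $E$ is covered by $O(\delta^{-q})$ sets of $D$-diameter at most $K_\e\delta$.
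\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The assertion about $\qB E$ follows from Lemmas \ref{lem:shape} and \ref{lem:box}. Let $E$ be analytic, so that $\T_\la E=\PT_\la E$ by Proposition \ref{pr:equiv}.

If $\la>\la(E)$, then $\PT_\la E<Q$. Thus $E$ is a countable union of nonrandom sets $E_k$ with $\BT_\la E_k<Q$, and Lemma \ref{lem:box} gives $\qP E\le\la/\xi$ a.s.

If $0<\la<\la(E)$, Proposition \ref{pr:equiv} provides a compact set $\Sigma\subseteq E$ such that $\BT_\la(\Sigma\cap O)>Q$ for every open $O$ that meets $\Sigma$. Apply Lemma \ref{lem:box} to a countable basis. Almost surely, $\qB(\Sigma\cap O)\ge\la/\xi$ for all such $O$ at once. We finish with the category argument that Khoshnevisan and Xiao (2008) use for fractional Brownian motion. If $E=\bigcup_kE_k$, then by Baire's theorem the closure of some $E_k\cap\Sigma$ contains a nonempty set $\Sigma\cap O$. Passing to the closure does not change $\qB$. This is clear in Models B and C, and in Model A it holds because the Euclidean radius of a quantum ball is a $1$-Lipschitz function of its center. Hence $\qP E\ge\la/\xi$ a.s., and \eqref{eq:main} is proved.

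Finally, $\T_\la E\ge\la^{-1}\dimp E$. So $\la(E)>0$ when $\dimp E>0$, and Lemma \ref{lem:shape} shows that $\la(E)$ is then the only solution of $\T_\la E=Q$.
\end{proof}

\section{Sharp Bounds and Thick Points}\label{sec:range}

Fix $\alpha\in(0,N]$. For $\beta\in[\alpha,N]$, let $\la_\beta$ be the least positive root of
\begin{equation}\label{eq:root}
 \alpha+\frac\alpha\beta\,\Lambda(\la)-Q\la=0 .
\end{equation}
The left side is convex in $\la$, positive at $0$, and at most $\alpha-N$ at $\la_*$. So $\la_\beta\le\la_*$, and $\la_\beta$ is continuous in $\beta$ when $\alpha<N$. The derivative of the left side at $\la_\beta$ is nonpositive, which means that $s(\la_\beta)\le\beta$. In the Gaussian case $\la_\beta=(\beta/\alpha)(Q-\sqrt{Q^2-2\alpha^2/\beta}\,)$. Thus Theorem \ref{th:range} is a consequence of Theorem \ref{th:main} and the following.

\begin{proposition}\label{pr:range}
If $E\subseteq U$ is analytic and $\dimp E=\alpha$, then $\la_N\le\la(E)\le\la_\alpha$. For every $\beta\in[\alpha,N]$ there is a compact set $E\subset U$ with $\dimp E=\alpha$ and $\la(E)=\la_\beta$.
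\end{proposition}

\begin{proof}
By \eqref{eq:trivial}, \eqref{eq:Lambda} and \eqref{eq:Dims}, $\la\T_\la E\le\alpha+\Lambda(\la)$. Hence $\la(E)\le\la_\alpha$.

For the lower bound, let $\alpha'<\alpha$ and choose $\mu\in\mathscr P_c(E)$ with $\limsup_nf_x(n)/n\ge\alpha'$ for $\mu$-a.e.\ $x$. We use a doubling estimate of the type found in Falconer and Mattila (1996). Fix $\e>0$ and $0\le k\le n$. Partition each cube $I\in\D_k$ into $K2^{N(n-k)}$ sets of diameter at most $2^{-n}$. If one of these sets contains a point $x$ with $f_x(n)>f_x(k)+N(n-k)+\e n$, then its mass is at most $2^{-N(n-k)-\e n}\mu(3I)$. So such points $x$ have total mass at most $K2^{-\e n}$. By the Borel--Cantelli lemma, for $\mu$-a.e.\ $x$, all large $n$, and all $k\le n$ and $s\le N$,
\[
 f_x(k)\ge\max\{0,\ f_x(n)-N(n-k)-\e n\}\ge\frac sN\big(f_x(n)-\e n\big)-s(n-k).
\]
Therefore $G_s(x)\ge(s/N)(f_x(n)-\e n)$. Since $s(\la_*)<N$, Lemma \ref{lem:hull} and \eqref{eq:Lambda} give
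\[
 \la\T_\la E\ge\alpha+\frac\alpha N\,\Lambda(\la)\qquad(0<\la\le\la_*),
\]
on letting $\e\downarrow0$ and $\alpha'\uparrow\alpha$. Hence $\la(E)\ge\la_N$.

It remains to construct examples. If $\alpha=N$, any closed cube in $U$ will do. Let $\alpha<N$. Given a set $J$ of positive integers with infinite complement, let $E$ consist of the points whose coordinates have zero $j$th binary digit for every $j\notin J$. Put $f(k):=N\,\#(J\cap[1,k])$. The natural measure $\mu$ on the compact set $E$ satisfies $f_x(k)=f(k)+O(1)$ uniformly in $x\in E$, and $\dimp E=\limsup_kf(k)/k$. Write $\la=\la_\beta$. By Lemma \ref{lem:shape} it suffices to choose $J$ so that $\dimp E=\alpha$ and $\T_\la E=Q$.

If $\beta=\alpha$, take $f(k)=\alpha k+O(1)$. Then $G_s(x)=sn+O(1)$ for $s\le\alpha$. Lemma \ref{lem:hull} and \eqref{eq:smallu} give $\la\T_\la E\ge\alpha+\Lambda(\la)=Q\la$, and the reverse inequality was shown above.

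If $\beta>\alpha$, choose integers $m_i<n_i<m_{i+1}$ with $(n_i-m_i)/n_i\to\alpha/\beta$ and $n_i/m_{i+1}\to0$. Choose $J\subseteq\bigcup_i(m_i,n_i]$ such that $f(k)-f(m_i)=\beta(k-m_i)+O(1)$ for $m_i\le k\le n_i$. Then $f(m_i)=o(m_i)$ and $\dimp E=\alpha$. At $n=n_i$ we have $G_s(x)\ge s(n_i-m_i)-O(1)$ for $s\le\beta$. As $s(\la)\le\beta$, Lemma \ref{lem:hull} and \eqref{eq:smallu} give
\[
 \la\T_\la E\ge\alpha+\frac\alpha\beta\,\Lambda(\la)=Q\la .
\]
On the other hand, $G_s(x)\le s(n-m_i)+o(n)$ for $m_i\le n<m_{i+1}$, whence
\[
 \Theta(x)\le f(n)+(n-m_i)\Lambda(\la)+o(n).
\]
For $n\le n_i$ the right side is at most $(\alpha/\beta)(\beta+\Lambda(\la))n+o(n)=Q\la n+o(n)$. For $n>n_i$, each further step adds $\Lambda(\la)$. This is less than $Q\la$, because $\Lambda(\la)/\la\le\Lambda(\la_*)/\la_*<Q$. So $\sup_E\Theta\le Q\la n+o(n)$ for all $n$. Lemmas \ref{lem:hull} and \ref{lem:upper} and \eqref{eq:free2} show that $\BT_\la E\le Q$. Hence $\T_\la E=Q$.
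\end{proof}

The classical profiles give an obstruction to the KPZ relation. By \eqref{eq:Dims}, Fubini's theorem and Fatou's lemma,
\[
 \T_\la E\le\frac{\dimp E}\la+\int_0^\la\Dim_{s(u)}E\,\frac{du}{u^2}.
\]
Recall that $\Dim_sE$ is nondecreasing in $s$ and at most $s$. It follows that the packing dimension of $E$ can obey the KPZ relation, that is $\la(E)=\la_\alpha$, only if $\Dim_sE=s$ for all $s\le s(\la_\alpha)$.

We close with the limit $\la\to\infty$. The fastest Brownian increments on a set are governed by its packing dimension (Khoshnevisan, Peres and Xiao, 2000). For tree-indexed random walks, Benjamini and Peres (1994) related the corresponding speed to packing dimension by inequalities. For a log-correlated field, the integrated profile gives the exact value.

\begin{theorem}
In the Gaussian case, for every nonempty, nonrandom analytic set $E\subseteq U$,
\[
 \sup_{x\in E}\ \limsup_{n\to\infty}\frac{h(I_n(x))}{\log2^n}=\lim_{\la\to\infty}\T_\la E\quad\text{a.s.}
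\]
\end{theorem}

\begin{proof}
For every nonempty $A\subseteq U$,
\[
 \max_{I\in\D_n(A)}S(I)\le\la^{-1}\lg Z_n(\la;A)\le\max_{I\in\D_n(A)}S(I)+Nn/\la .
\]
The first inequality, \eqref{eq:free2} and Proposition \ref{pr:equiv} show that the supremum in the theorem is a.s.\ at most $\T_\la E$, for each $\la$. The supremum is a.s.\ nonnegative, since $S_n(x)/n\to0$ a.s.\ for a fixed $x$.

Now let $0\le t<\T_\la E$, take $\Sigma$ from Proposition \ref{pr:equiv}, and fix $t'<t-N/\la$. By the second inequality, a.s.\ for every open $O$ that meets $\Sigma$,
\[
 \limsup_nn^{-1}\max_{I\in\D_n(\Sigma\cap O)}S(I)>t' .
\]
The weights of adjacent cubes of $\D_n$ differ by centered Gaussian variables of bounded variance. Almost surely these differences are uniformly $o(n)$. Hence, for every $m$, the set of $x\in\Sigma$ such that $S_n(x)>t'n$ for some $n\ge m$ contains a dense open subset of $\Sigma$. By Baire's theorem, some $x\in\Sigma$ has $\limsup_nS_n(x)/n\ge t'$. So the supremum is at least $\T_\la E-N/\la$. Let $\la\to\infty$.
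\end{proof}

\end{document}
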